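\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\numberwithin{equation}{section}

\begin{document}

\title[Bubbling solutions on lattices]{Bubbling solutions below the Sobolev exponent: the Lane--Emden equation on lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive solutions of
\[
 L^s u=u^p\quad\text{in }\Z^n,
\]
where $L$ is the discrete Laplacian or any symmetric finite range analogue, $s\in(0,1]$ and $n>2s$. In $\R^n$ the threshold for existence is the Sobolev exponent. On the lattice the range between the Serrin and Sobolev exponents has been open. We show that neither exponent is the threshold. Solutions exist for all $p$ above a number strictly smaller than the Sobolev exponent, so the Gidas--Spruck theorem fails, and there are none for $p$ slightly above the Serrin exponent. The subcritical solutions are towers of very flat bubbles, and their number is unbounded as $p$ increases to the Sobolev exponent. We deduce that finite difference approximations of the subcritical Dirichlet problem need not satisfy mesh-independent bounds. The construction also applies to the pseudo-relativistic operator and to convolution operators in $\R^n$.
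\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the Lane--Emden equation on the integer lattice,
\begin{equation}\label{main}
 L^s u=u^p,\quad u>0\quad\text{in }\Z^n,
\end{equation}
where $s\in(0,1]$, $n>2s$, $p>1$, and $L$ is the discrete Laplacian or one of the more general operators described below. No condition is imposed at infinity. The relevant exponents are those of Serrin and Sobolev,
\[
 p_*=\frac{n}{n-2s},\qquad p^*=\frac{n+2s}{n-2s}.
\]

In $\R^n$ the situation is well understood. Gidas and Spruck \cite{GS} proved that $-\Delta u=u^p$ has no positive solution for $1<p<p^*$, and the same holds for the fractional Laplacian \cite{CLL}. Solutions appear at $p=p^*$. This Liouville theorem is the basis of the blow-up method for a priori estimates. Its proofs use integral identities or the Kelvin transform, which have no discrete counterpart.

For the discrete Laplacian and $s=1$, Gu, Huang and Sun \cite{GHS} showed that the inequality $Lu\ge u^p$ has positive solutions exactly when $p>p_*$. Hua and Li \cite{HL} solved \eqref{main} for $p>p^*$ by finding extremals of discrete Sobolev inequalities. These works leave open the range $p_*<p\le p^*$; see also \cite{HLW,CHZ}. The analogy with $\R^n$ suggests that there should be no solution for $p<p^*$. We prove that this is false, for a whole class of operators.

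\subsubsection*{Difference operators}
Let $\nu\ge0$ be an even, finitely supported function on $\Z^n\setminus\{0\}$ whose support generates $\Z^n$, and put
\[
 Lu(x)=\sum_y\nu(y)\bigl(u(x)-u(x+y)\bigr).
\]
The discrete Laplacian corresponds to $\nu(\pm e_j)=1$. After a linear change of variables and a multiplication of $u$ by a constant, we may assume that $L$ acts on a lattice $\X\subset\R^n$ of covolume one and that its symbol satisfies
\begin{equation}\label{symbol}
 \psi(\xi)=\sum_y\nu(y)(1-\cos\xi\cdot y)=|\xi|^2-Q(\xi)+O(|\xi|^6),
\end{equation}
where
\[
 Q(\xi)=\frac1{24}\sum_y\nu(y)(\xi\cdot y)^4>0\quad\text{for }\xi\ne0.
\]
We keep this normalization throughout. For the discrete Laplacian it holds with $\X=\Z^n$.

\subsubsection*{Their fractional powers}
Let $P_t$ be the convolution kernel of $e^{-tL}$. Set $\nu_1=\nu$ and, for $s<1$ and $y\ne0$,
\[
 \nu_s(y)=\frac{s}{\Gamma(1-s)}\int_0^\infty P_t(y)\,t^{-1-s}\di t .
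\]
The total mass $|\nu_s|$ is finite, and
\[
 L^su(x)=\sum_y\nu_s(y)\bigl(u(x)-u(x+y)\bigr)
\]
is the operator with symbol $\psi^s$. A solution of \eqref{main} is a positive function for which this sum converges and equals $u(x)^p$ at every point.

\medskip

Our first result locates the transition from nonexistence to existence.

\begin{theorem}\label{thm:threshold}
Let $s\in(0,1]$ and $n>2s$. There are exponents
\[
 p_*<p_1\le p_2<p^*
\]
such that \eqref{main} has no solution if $1<p<p_1$, and has a solution tending to zero at infinity for every $p>p_2$.
\end{theorem}

To describe the subcritical solutions, write $\gamma=(n-2s)/2$ and $q=p^*+1=n/\gamma$. The equation $(-\Delta)^sw=w^{p^*}$ in $\R^n$ has the solutions
\[
 w(x)=c_{n,s}(1+|x|^2)^{-\gamma},\qquad w_\lambda(x)=\lambda^{-\gamma}w(x/\lambda),\quad\lambda>0 .
\]
Let $f=w^{p^*}$ and $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}\di x$. We need the positive constants
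\[
 M=\int_{\R^n}w^q,\qquad \omega=\frac{\gamma M}{q},\qquad \alpha=w(0)\int_{\R^n}f,\qquad
 \beta=\frac{s}{(2\pi)^n}\int_{\R^n}\frac{Q(\xi)|\hat f(\xi)|^2}{|\xi|^{2+2s}}\di\xi .
\]
For $m\ge1$ and $\Lambda\in(0,\infty)^m$ define
\begin{equation}\label{Psi}
 \Psi(\Lambda)=-\frac{\beta}{2\Lambda_1^2}-\alpha\sum_{i=1}^{m-1}\Bigl(\frac{\Lambda_i}{\Lambda_{i+1}}\Bigr)^\gamma-\omega\log(\Lambda_1\cdots\Lambda_m).
\end{equation}
In the variables $d_1=1/\Lambda_1$ and $d_i=\Lambda_{i-1}/\Lambda_i$ for $i\ge2$, this reads
\[
 \Psi=-\frac\beta2d_1^2-\alpha\sum_{i\ge2}d_i^\gamma+\omega\sum_i(m+1-i)\log d_i .
\]
Hence $\Psi$ has a unique maximum point $\Lambda^*$, given by $d_1^2=m\omega/\beta$ and $d_i^\gamma=(m+1-i)\omega/(\gamma\alpha)$ for $i\ge2$.

\begin{theorem}\label{thm:tower}
For every $m\ge1$ there is $\ep_m>0$ such that, if $p=p^*-\ep$ and $0<\ep<\ep_m$, then \eqref{main} has an even solution
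\begin{equation}\label{profile}
 u_\ep=\sum_{i=1}^mw_{\lambda_i}+\theta_\ep,\qquad \lambda_i=\ep^{-\frac12-\frac{i-1}{\gamma}}\Lambda_i .
\end{equation}
Here $\Lambda=\Lambda(\ep)\to\Lambda^*$ and $\theta_\ep\to0$ in $\ell^q$ as $\ep\to0$. In particular the number of solutions, up to translations, tends to infinity as $p\uparrow p^*$.
\end{theorem}

\subsubsection*{Finite differences}
Let $\Delta_h$ be the usual $(2n+1)$-point approximation of the Laplacian on the grid of mesh $h=1/N$ in the cube $(-1,1)^n$. McKenna, Reichel and Verbitsky \cite{MRV} proved mesh-independent bounds for positive solutions of such discrete problems when $p<n/(n-1)$. Bounds of this kind cannot hold in the whole subcritical range.

\begin{theorem}\label{thm:fd}
Let $n\ge3$, and let $p<\frac{n+2}{n-2}$ be close enough to $\frac{n+2}{n-2}$. There is $c>0$ such that, for all small $h$, the equation $-\Delta_hU=U^p$ in the cube, with zero boundary values, has a positive solution with $\max U\ge c\,h^{-2/(p-1)}$.
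\end{theorem}

\subsubsection*{Operators in $\R^n$}
The phenomenon is caused by the jumps of the operator, and it does not require a discrete space.

\begin{theorem}\label{thm:Rn}
Let $n\ge3$. Let $L=\sqrt{1-\Delta}-1$, or let $Lu=u-J*u$ with $J\ge0$ continuous, even and compactly supported, $J(0)>0$ and $\int J=1$. For every $m\ge1$ and every $p<\frac{n+2}{n-2}$ close enough to $\frac{n+2}{n-2}$, the equation $Lu=u^p$ in $\R^n$ has $m$ bounded positive solutions, no two of which are translates of each other.
\end{theorem}

The construction is modelled on that of D\'avila, L\'opez R\'ios and Sire \cite{DLS} for fractional Dirichlet problems, which in turn follows del Pino, Felmer and Musso \cite{dPFM}. One projects the bubbles with the Green operator of the problem and reduces the equation to a function of finitely many parameters. In that function the distance to the critical exponent produces a logarithm. In \cite{DLS} the logarithm is balanced by the Green and Robin functions of the domain. Here there is no boundary. The balancing term, the first one in \eqref{Psi}, comes instead from the difference between the Green function of the lattice and the Riesz kernel. It has the right sign because $1-\cos t\le t^2/2$.

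Towers of bubbles were constructed by del Pino, Dolbeault and Musso \cite{dPDM}. The closest precedent for our mechanism is the work of del Pino and Guerra \cite{dPG}, who found slightly subcritical radial ground states for the mean curvature operator by ODE methods. The case $p=p^*$ of Theorem~\ref{thm:threshold} follows the strict inequality argument of Aubin and of Brezis and Nirenberg \cite{BN}. The nonexistence part is a quantitative form of the familiar logarithmic argument at the Serrin exponent. We do not know whether one can take $p_1=p_2$.

Section~2 compares the discrete and continuous Green operators. In Section~3 we define the approximate solution and expand its energy. Sections~4 and~5 carry out the reduction, and Theorems~\ref{thm:threshold}--\ref{thm:fd} are proved in Section~6. Section~7 contains the changes needed for Theorem~\ref{thm:Rn}.

\section{Preliminary results}

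We write $\|\cdot\|_t$ for the norm of $\ell^t(\X)$, which decreases with $t$, and $t'$ for the conjugate exponent. We put $(u,v)=\sum_\X uv$. Let $D$ be the Voronoi cell of $\X$, and $B$ that of the dual lattice $\X^*=\{k:k\cdot\X\subset2\pi\Z\}$. Since the support of $\nu$ generates $\X$, the symbol $\psi$ is comparable to $|\xi|^2$ on $B$. By \eqref{symbol},
\begin{equation}\label{difference}
 \psi(\xi)^{-s}-|\xi|^{-2s}=sQ(\xi)|\xi|^{-2-2s}+O(|\xi|^{4-2s})=O(|\xi|^{2-2s})\quad\text{on }B .
\end{equation}

The Green function of $L^s$ is $G=\Gamma(s)^{-1}\int_0^\infty t^{s-1}P_t\di t$. Its Fourier series is $\psi^{-s}\in L^1(B)$. We set $Kh=G*h$, and denote by $K_0=(-\Delta)^{-s}$ the Riesz potential in $\R^n$.

\begin{lemma}\label{lem:green}
The function $G(x)$ is comparable to $(1+|x|)^{-2\gamma}$. If $1<a<n/2s$ and $1/r=1/a-2s/n$, then $L^sKh=h$ for $h\in\ell^a$, and
\begin{equation}\label{HLS}
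 \|Kh\|_r\le C\|h\|_a,
\end{equation}
with $C$ locally uniform in $a$. Moreover, for $y\in\X$,
\begin{equation}\label{translation}
 \|Kh(\cdot+y)-Kh\|_2\le C(1+|y|)^s\|h\|_{q'} .
\end{equation}
\end{lemma}

\begin{proof}
We use the standard heat kernel estimates (see \cite{De})
\[
 P_t(x)\le C(1+t)^{-n/2}e^{-c\min\{|x|,|x|^2/t\}},\qquad P_t(x)\ge ct^{-n/2}\ \text{ if } t\ge1+|x|^2 .
\]
Integration in $t$ gives the bounds on $G$. Then \eqref{HLS} is the Hardy--Littlewood--Sobolev inequality applied to step functions. Since $L^s$ is a convolution with a summable kernel and $L^sG=\delta_0$, we have $L^sKh=h$.

On $B$ we have $|e^{i\xi\cdot y}-1|^2\le C(1+|y|)^{2s}\psi^s$. By Plancherel's theorem, for finitely supported $h$ the square of the left side of \eqref{translation} is at most $C(1+|y|)^{2s}(h,Kh)$. Also $(h,Kh)\le C\|h\|_{q'}^2$ by \eqref{HLS}. The general case follows by approximation.
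\end{proof}

Call a continuous function $\chi$ on $\R^n$ \emph{admissible} if
\[
 |\chi(x)|\le C(1+|x|)^{-n-2s}\quad\text{and}\quad|\hat\chi(\xi)|\le Ce^{-|\xi|/2}.
\]
For such a function put $\chi_\lambda=\lambda^{-\gamma-2s}\chi(\cdot/\lambda)$, so that $\hat\chi_\lambda(\xi)=\lambda^\gamma\hat\chi(\lambda\xi)$. Let
\[
 z=\lambda\partial_\lambda w_\lambda|_{\lambda=1}=\gamma w\,\frac{|x|^2-1}{|x|^2+1},\qquad Y=w^{p^*-1}z .
\]
Both $f$ and $Y$ are admissible, because they are combinations of functions $(1+|x|^2)^{-b/2}$ with $b\ge n+2s$, which extend analytically to $|\operatorname{Im}x|<1$. Note that $f_\lambda=w_\lambda^{p^*}$, $K_0f_\lambda=w_\lambda$, $\lambda\partial_\lambda f_\lambda=p^*Y_\lambda$ and $K_0(p^*Y)=z$.

\begin{lemma}\label{lem:discrete}
Let $\chi$ be admissible, $\lambda\ge1$, and let $t$ be close to $q$. Then
\begin{equation}\label{discrete}
 \|K\chi_\lambda-K_0\chi_\lambda\|_t\le C\lambda^{-2+n/t-n/q}.
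\end{equation}
The function $e_\lambda=Kf_\lambda-w_\lambda$ satisfies, for $\mu\ge\lambda\to\infty$,
\begin{equation}\label{gain}
 (f_\lambda,e_\lambda)=\beta\lambda^{-2}+o(\lambda^{-2}),\qquad |(f_\mu,e_\lambda)|\le C\mu^{-2}+Ce^{-c\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
The Fourier series of the restrictions of $\chi_\lambda$ and $K_0\chi_\lambda$ to $\X$ are the $\X^*$-periodizations of $\hat\chi_\lambda$ and $|\xi|^{-2s}\hat\chi_\lambda$. For $\xi\in B$ and $k\in\X^*\setminus\{0\}$ we have $|\xi+k|\ge|k|/2$. So the terms with $k\ne0$ add up to $O(e^{-c\lambda})$, and the Fourier series of $K\chi_\lambda-K_0\chi_\lambda$ equals
\begin{equation}\label{series}
 \bigl(\psi^{-s}-|\xi|^{-2s}\bigr)\lambda^\gamma\hat\chi(\lambda\xi)+O\bigl(e^{-c\lambda}|\xi|^{-2s}\bigr)\quad\text{on }B .
\end{equation}
For $t$ near $q$ we have $t>2$ and $2st'<n$. Thus \eqref{discrete} follows from \eqref{difference} and the Hausdorff--Young inequality.

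By Parseval's formula and \eqref{series},
\[
 (f_\mu,e_\lambda)=\frac{(\lambda\mu)^\gamma}{(2\pi)^n}\int_B\bigl(\psi^{-s}-|\xi|^{-2s}\bigr)\hat f(\lambda\xi)\hat f(\mu\xi)\di\xi+O(e^{-c\lambda}).
\]
Changing variables to $\mu\xi$ and using \eqref{difference}, we obtain both parts of \eqref{gain}.
\end{proof}

We shall replace sums by integrals as follows. Suppose that $g>0$ is integrable on $\R^n$ and that $|\nabla^kg|\le C\lambda^{-k}g$ for $k\le n+2$, with $\lambda\ge1$. Then $|\hat g(\xi)|\le C(\lambda|\xi|)^{-n-2}\int g$, and Poisson's formula gives
\begin{equation}\label{riemann}
 \sum_\X g=\bigl(1+O(\lambda^{-3})\bigr)\int_{\R^n}g .
\end{equation}

Finally we recall the nondegeneracy of the bubble, proved in \cite{DPS} for $s<1$ and in \cite{BE} for $s=1$. The statement in \cite{DPS} concerns bounded solutions; a solution in $L^q$ is bounded, by iteration of the Hardy--Littlewood--Sobolev inequality.

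\begin{proposition}\label{prop:nondeg}
If $\phi\in L^q(\R^n)$ and $\phi=K_0(p^*w^{p^*-1}\phi)$, then $\phi$ is a linear combination of $z,\partial_1w,\dots,\partial_nw$.
\end{proposition}

\section{Initial approximation and reduced energy}

Fix $m\ge1$ and a closed ball $\U\subset(0,\infty)^m$ centered at $\Lambda^*$. In Sections 3--5 we take $p=p^*-\ep$ with $\ep>0$ small, $\Lambda\in\U$, and $\lambda_i$ as in \eqref{profile}. All estimates are uniform in $\Lambda$. Observe that
\[
 \lambda_1^{-2}=O(\ep),\qquad(\lambda_i/\lambda_j)^\gamma=O(\ep^{j-i})\ \text{ for }i<j,\qquad\lambda_i^{\ep}\to1 .
\]

We abbreviate $w_{\lambda_i},f_{\lambda_i},Y_{\lambda_i},e_{\lambda_i}$ to $w_i,f_i,Y_i,e_i$, and set
\[
 W=\sum_iw_i,\qquad F=\sum_if_i,\qquad A=p^*\sum_iw_i^{p^*-1},\qquad e=\sum_ie_i .
\]
The approximate solution is the projection $V=KF=W+e$.

A subcritical power does not map $\ell^q$ into $\ell^{q'}$. We therefore work with the exponents that are scale invariant for the power $p$:
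\[
 r=\frac{n(p-1)}{2s},\qquad a=\frac rp .
\]
They satisfy \eqref{HLS}, and
\[
 r\le p+1\le q,\qquad a\le q',\qquad r=q+O(\ep),\qquad a=q'+O(\ep).
\]
We also fix a number $\kappa$ with $\frac12<\kappa<\min\{1,p^*/2\}$.

\begin{lemma}\label{lem:interaction}
Let $0<\theta<q/2<\sigma$ and $i\ne j$. Then, locally uniformly in $\sigma$ and $\theta$,
\[
 \sum_\X w_i^\sigma\le C\lambda_i^{\gamma(q-\sigma)},\qquad\sum_\X w_i^\sigma w_j^\theta\le C\lambda_i^{\gamma(q-\sigma-\theta)}\ep^\theta .
\]
The same bounds hold for the integrals over $\R^n$. In particular $\sum_\X w_i^{\tau}w_j^{q-\tau}\to0$ for each $\tau\in(0,q)$.
\end{lemma}

\begin{proof}
Each $w_i$ varies by a bounded factor on every cell $x+D$, so it suffices to treat the integrals. The first bound follows by scaling. For the second, use $w_j\le C\lambda_j^{-\gamma}$ if $j>i$, use $w_j\le C\lambda_j^\gamma|x|^{-2\gamma}$ if $j<i$, and scale again. The resulting integrals converge because $2\gamma\theta<n<2\gamma\sigma$. The last claim follows from the inequality $w_i^\tau w_j^{q-\tau}\le w_i^{q-\theta}w_j^\theta+w_j^{q-\theta}w_i^\theta$, valid for small $\theta>0$.
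\end{proof}

We need three pointwise inequalities. Expanding around the largest of the $w_i$ at the given point, we get
\begin{equation}\label{pt1}
 \Bigl|W^b-\sum_iw_i^b\Bigr|\le C\sum_{i\ne j}w_i^{b-\tau}w_j^\tau
\end{equation}
for $0<\tau\le\min\{1,b\}$, and
\begin{equation}\label{pt2}
 \Bigl|W^{p+1}-\sum_iw_i^{p+1}-(p+1)\sum_{i\ne j}w_i^pw_j\Bigr|\le C\sum_{i\ne j}w_i^{p+1-\theta}w_j^\theta
\end{equation}
for $1\le\theta\le\min\{2,p\}$. Since $\lambda_i^\gamma w_i=w(\cdot/\lambda_i)$ is bounded and $\log\lambda_i=O(|\log\ep|)$, we also have, for each fixed $\tau>0$ and small $\ep$,
\begin{equation}\label{pt3}
 |w_i^{-\ep}-1|\le C\ep|\log\ep|\,(\lambda_i^\gamma w_i)^{-\tau}.
\end{equation}

\begin{lemma}\label{lem:error}
We have $\|W\|_r+\|Y_i\|_a\le C$, and $\|A\|_t\le C$ if $t=n/2s+O(\ep)$. Moreover
\[
 \|e\|_r\le C\ep,\qquad\|W^p-F\|_a\le C\ep^\kappa,\qquad\|pW^{p-1}-A\|_{n/2s}\to0 .
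\]
\end{lemma}

\begin{proof}
The first three bounds follow from Lemma~\ref{lem:interaction} and $\lambda_i^\ep\to1$. The bound on $e$ is \eqref{discrete}.

Apply \eqref{pt1} with $b=p$ and $\tau=\kappa$, and then Lemma~\ref{lem:interaction} with $\theta=\kappa a$. This is allowed because $\kappa q'<q/2$. We obtain $\|W^p-\sum w_i^p\|_a\le C\ep^\kappa$. By \eqref{pt3} with a small $\tau$ and Lemma~\ref{lem:interaction},
\[
 \|w_i^p-f_i\|_a\le C\ep|\log\ep| .
\]
This proves the bound on $W^p-F$. The last claim is proved in the same way, taking $b=p-1$ and a small $\tau$ in \eqref{pt1}.
\end{proof}

The following quantity will turn out to be the energy, up to $o(\ep)$:
\[
 I_\ep(\Lambda)=\frac12(F,W)-\frac12(F,e)-\frac1{p+1}\sum_\X W^{p+1}.
\]

\begin{lemma}\label{lem:energy}
There is a number $C_\ep$, independent of $\Lambda$, such that
\[
 I_\ep(\Lambda)=C_\ep+\ep\Psi(\Lambda)+o(\ep).
\]
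\end{lemma}

\begin{proof}
For $j\ge2$, \eqref{discrete} gives $(F,e_j)=O(\lambda_j^{-2})=o(\ep)$. Hence, by \eqref{gain},
\[
 (F,e)=\beta\lambda_1^{-2}+o(\ep).
\]
The functions $f_iw_j$ and $W^{p+1}$ satisfy the hypothesis of \eqref{riemann} with $\lambda=\lambda_1$. So the other two sums in $I_\ep$ can be replaced by integrals, with an error $O(\ep^{3/2})$.

Let $E_{ij}=\int f_iw_j=\int f_iK_0f_j$. Then $E_{ij}=E_{ji}$ and $E_{ii}=M$. For $i<j$, dominated convergence gives
\[
 E_{ij}=\Bigl(\frac{\lambda_i}{\lambda_j}\Bigr)^\gamma\int_{\R^n}f(y)\,w\Bigl(\frac{\lambda_iy}{\lambda_j}\Bigr)\di y=(\alpha+o(1))\Bigl(\frac{\lambda_i}{\lambda_j}\Bigr)^\gamma .
\]
By \eqref{pt3} and Lemma~\ref{lem:interaction} with $\theta=1$, we have $\int w_i^pw_j=E_{ij}+O(\ep^2|\log\ep|)$ for $i\ne j$. Now use \eqref{pt2} with a fixed $\theta\in(1,\min\{2,q/2\})$, and Lemma~\ref{lem:interaction} once more:
\[
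 \frac1{p+1}\int W^{p+1}=\frac{\int w^{p+1}}{p+1}\sum_i\lambda_i^{\gamma\ep}+2\sum_{i<j}E_{ij}+o(\ep).
\]
Since $\frac12\int FW=\frac12mM+\sum_{i<j}E_{ij}$, we arrive at
\[
 I_\ep=\frac{mM}2-\frac{\beta}{2\lambda_1^2}-\alpha\sum_{i=1}^{m-1}\Bigl(\frac{\lambda_i}{\lambda_{i+1}}\Bigr)^\gamma-\frac{\int w^{p+1}}{p+1}\sum_i\lambda_i^{\gamma\ep}+o(\ep).
\]
Finally $\lambda_i^{\gamma\ep}=k_i\bigl(1+\gamma\ep\log\Lambda_i+O(\ep^2)\bigr)$, where $k_i=1+o(1)$ does not depend on $\Lambda$. Inserting the values of the $\lambda_i$ gives the result.
\end{proof}

\section{The finite-dimensional reduction}

In this section all functions on $\X$ are even. We look for $\phi\in\ell^r$ and $c\in\R^m$ such that
\begin{equation}\label{projected}
 V+\phi=K\Bigl((V+\phi)_+^p+\sum_ic_iY_i\Bigr),\qquad(\phi,Y_i)=0\ \text{ for all }i .
\end{equation}
The associated linear problem is
\begin{equation}\label{linear}
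 \phi-K\Bigl(A\phi+\sum_ic_iY_i\Bigr)=g,\qquad(\phi,Y_i)=0\ \text{ for all }i .
\end{equation}

\begin{proposition}\label{prop:linear}
For small $\ep$ and every $g\in\ell^r$, problem \eqref{linear} has a unique solution $(\phi,c)\in\ell^r\times\R^m$, and $\|\phi\|_r+|c|\le C\|g\|_r$.
\end{proposition}

\begin{proof}
We first show that solutions in $\ell^q$ satisfy
\begin{equation}\label{apriori}
 \|\phi\|_q+|c|\le C\|g\|_q .
\end{equation}
If not, then along a sequence $\ep\to0$ there are solutions with $\|\phi\|_q+|c|=1$ and $\|g\|_q\to0$. We may assume that $c$ converges, and we keep the letter $c$ for the limit. The function $h=A\phi+\sum c_iY_i$ is bounded in $\ell^{q'}$, and $\phi=Kh+g$.

Fix $i$, and define a step function $\phi^i$ on $\R^n$ by
\[
 \phi^i(y)=\lambda_i^\gamma\phi(x)\quad\text{if }\lambda_iy\in x+D,\ x\in\X .
\]
Its norm in $L^q(\R^n)$ is at most $1$. Let $v^i$ be the step function built in the same way from $Kh$, so that $\phi^i-v^i\to0$ in $L^q$. By \eqref{translation},
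\[
 \|v^i(\cdot+y)-v^i\|_{L^2(\R^n)}\le C(|y|+\lambda_i^{-1})^s\quad\text{for all }y\in\R^n .
\]
By the Fr\'echet--Kolmogorov theorem, a subsequence of $\phi^i$ converges in $L^2_{\rm loc}$, and weakly in $L^q$, to an even function $\bar\phi_i$.

Let $\hat\chi\in C_c^\infty(\R^n)$. Then $\chi$ is admissible and $|K_0\chi_{\lambda_i}|\le Cw_i$. By \eqref{discrete},
\[
 (\phi,\chi_{\lambda_i})=(h,K\chi_{\lambda_i})+o(1)=(h,K_0\chi_{\lambda_i})+o(1).
\]
The terms of $h$ with index $j\ne i$ contribute at most $C\|w_j^{p^*-1}w_i\|_{q'}$, which tends to zero by Lemma~\ref{lem:interaction}. In the limit we obtain
\[
 \int\bar\phi_i\chi=\int\bigl(p^*w^{p^*-1}\bar\phi_i+c_iY\bigr)K_0\chi .
\]
Hence $\bar\phi_i=K_0(p^*w^{p^*-1}\bar\phi_i+c_iY)$. The orthogonality condition also passes to the limit and gives $\int\bar\phi_iY=0$.

Multiply the limit equation by $p^*Y$ and use $K_0(p^*Y)=z$. This yields $c_i\int w^{p^*-1}z^2=0$, so $c_i=0$. Since $\bar\phi_i$ is even, Proposition~\ref{prop:nondeg} shows that it is a multiple of $z$. By orthogonality, $\bar\phi_i=0$.

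It follows that $\|w_i^{p^*-1}\phi\|_{q'}\to0$. Indeed, on $\{|x|\le R\lambda_i\}$ we use the convergence in $L^2_{\rm loc}$ and $q'<2$. On the complement, H\"older's inequality gives a bound which is small for large $R$, because $w^{p^*-1}\in L^{n/2s}(\R^n)$. As $i$ was arbitrary, $h\to0$ in $\ell^{q'}$. Then $\|\phi\|_q+|c|\to0$, a contradiction. This proves \eqref{apriori}.

Multiplication by $A$ is compact from $\ell^q$ to $\ell^{q'}$. So the map
\[
 (\phi,c)\longmapsto\Bigl(\phi-K\bigl(A\phi+\textstyle\sum c_iY_i\bigr),\ \bigl((\phi,Y_i)\bigr)_i\Bigr)
\]
is a compact perturbation of the identity of $\ell^q\times\R^m$. It is injective by \eqref{apriori}, hence invertible.

Now let $g\in\ell^r\subset\ell^q$, and define $t$ by $1/t=1/a-1/q$. Then $t=n/2s+O(\ep)$. By \eqref{HLS}, Lemma~\ref{lem:error} and \eqref{apriori},
\[
 \|\phi\|_r\le\|g\|_r+C\|A\|_t\|\phi\|_q+C|c|\le C\|g\|_r . \qedhere
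\]
\end{proof}

\begin{proposition}\label{prop:nonlinear}
For small $\ep$, problem \eqref{projected} has a solution $(\phi,c)\in\ell^r\times\R^m$ which is of class $C^1$ in $\Lambda$. With $h=(V+\phi)_+^p+\sum c_iY_i-F$, it satisfies
\[
 \|\phi\|_r+|c|+\|h\|_a\le C\ep^\kappa .
\]
\end{proposition}

\begin{proof}
Problem \eqref{projected} is \eqref{linear} with $g=KR(\phi)$, where
\[
 R(\phi)=(V+\phi)_+^p-F-A\phi .
\]
The map $R:\ell^r\to\ell^a$ is of class $C^1$, and $\|R(0)\|_a\le C\ep^\kappa$ by Lemma~\ref{lem:error}. Since $r/(p-1)=n/2s$, the norm of $R'(\phi)$ for $\|\phi\|_r\le1$ is at most
\[
 \|p(W+e+\phi)_+^{p-1}-A\|_{n/2s}\le\|pW^{p-1}-A\|_{n/2s}+C\|e+\phi\|_r^{\min\{1,p-1\}} .
\]
This is $o(1)$ on any ball $\|\phi\|_r\le C_0\ep^\kappa$. By \eqref{HLS} and Proposition~\ref{prop:linear}, the contraction principle applies in such a ball if $C_0$ is large. It gives a unique solution there, with the stated bounds on $\phi$ and $c$. The bound on $h=R(\phi)+A\phi+\sum c_iY_i$ follows.

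The functions $F,Y_i\in\ell^a$ and $V\in\ell^r$ are of class $C^1$ in $\Lambda$. The linearization of \eqref{projected} at the solution is a small perturbation of \eqref{linear}. The implicit function theorem therefore gives the regularity in $\Lambda$.
\end{proof}

\section{The reduced functional}

With $\phi$, $c$ and $h$ as in Proposition~\ref{prop:nonlinear}, put $u=V+\phi$ and $\varrho=F+h$. Thus $u=K\varrho$ and $\varrho=u_+^p+\sum c_iY_i$. Define
\[
 \J_\ep(\Lambda)=\frac12(\varrho,u)-\frac1{p+1}\sum_\X u_+^{p+1}.
\]
This is a $C^1$ function, since $\ell^a\subset\ell^{q'}$ and $\ell^r\subset\ell^{p+1}\subset\ell^q$.

\begin{lemma}\label{lem:critical}
If $\ep$ is small and $\Lambda$ is a critical point of $\J_\ep$, then $c=0$ and $u$ solves \eqref{main}.
\end{lemma}

\begin{proof}
Write $\partial_i=\Lambda_i\,\partial/\partial\Lambda_i$. Since $K$ is symmetric,
\[
 \partial_i\J_\ep=(\varrho-u_+^p,\partial_iu)=\sum_jc_j\,(Y_j,\partial_iV+\partial_i\phi).
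\]
By \eqref{discrete}, $\partial_iV=p^*KY_i=\lambda_i^{-\gamma}z(\cdot/\lambda_i)+o(1)$ in $\ell^q$. Hence
\[
 (Y_j,\partial_iV)\to\delta_{ij}\int w^{p^*-1}z^2 .
\]
Differentiating the orthogonality condition and using $|\partial_iY_j|\le Cf_j$, we find
\[
 (Y_j,\partial_i\phi)=-(\partial_iY_j,\phi)=O(\ep^\kappa).
\]
The linear system for $c$ is therefore invertible, and $c=0$.

Thus $u=Ku_+^p$. Since $u$ is close to $W$ in $\ell^q$, it is not identically zero. As $G>0$, it is positive, and $L^su=u^p$ by Lemma~\ref{lem:green}.
\end{proof}

\begin{proposition}\label{prop:expansion}
Uniformly on $\U$, we have $\J_\ep=C_\ep+\ep\Psi+o(\ep)$.
\end{proposition}

\begin{proof}
We have $\phi=Kh$, and so $(h,V)=(h,KF)=(F,\phi)$. Therefore
\begin{equation}\label{quadratic}
 \frac12(\varrho,u)=\frac12(F,W+e)+(F,\phi)+O(\ep^{2\kappa}).
\end{equation}
Write $u=W+\zeta$ with $\zeta=e+\phi$, so that $\|\zeta\|_r\le C\ep^\kappa$. Pointwise,
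\[
 \bigl|u_+^{p+1}-W^{p+1}-(p+1)W^p\zeta\bigr|\le C\bigl(W^{p-1}\zeta^2+|\zeta|^{p+1}\bigr).
\]
Also $(W^p-F,\zeta)=O(\ep^{2\kappa})$ by Lemma~\ref{lem:error}. Hence
\[
 \frac1{p+1}\sum_\X u_+^{p+1}=\frac1{p+1}\sum_\X W^{p+1}+(F,e+\phi)+O(\ep^{2\kappa}).
\]
Subtracting this from \eqref{quadratic} gives $\J_\ep=I_\ep+O(\ep^{2\kappa})$. Since $2\kappa>1$, Lemma~\ref{lem:energy} completes the proof.
\end{proof}

\section{Proof of the main results}

\subsection{The subcritical case, towers of bubbles}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
By Proposition~\ref{prop:expansion}, $(\J_\ep-C_\ep)/\ep\to\Psi$ uniformly on $\U$. So the maximum points of $\J_\ep$ in $\U$ converge to $\Lambda^*$, and they are interior for small $\ep$. Lemma~\ref{lem:critical} provides a solution of the form \eqref{profile}, with $\theta_\ep=e+\phi$. By \eqref{pt1}, Lemma~\ref{lem:interaction} and \eqref{riemann}, $\|u_\ep\|_q^q\to mM$. Solutions obtained from different values of $m$ are therefore not translates of each other.
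\end{proof}

\subsection{The critical and supercritical cases}

For the discrete Laplacian with $s=1$ and $p>p^*$, the next result is that of \cite{HL}.

\begin{proposition}\label{prop:super}
For every $p\ge p^*$, equation \eqref{main} has a solution in $\ell^q$.
\end{proposition}

\begin{proof}
Let $H$ be the Hilbert space of real functions on $\X$ whose Fourier series $\hat u$ satisfies $\psi^{s/2}\hat u\in L^2(B)$. Its squared norm is
\[
 \E(u)=\frac1{(2\pi)^n}\int_B\psi^s|\hat u|^2=\frac12\sum_{x,y}\nu_s(y)\bigl(u(x)-u(x+y)\bigr)^2 .
\]
Finitely supported functions are dense in $H$. From $(u,h)^2\le\E(u)(h,Kh)$ and \eqref{HLS} we get $\|u\|_q^2\le C\E(u)$. For $t=p+1\ge q$ put
\[
 S_t=\inf\{\E(u):u\in H,\ \|u\|_t=1\}>0,
\]
and take a minimizing sequence of finitely supported functions $u_j\ge0$.

Suppose that $\|u_j\|_\infty$ does not tend to zero. After translations, a subsequence converges pointwise and weakly in $H$ to some $u\ne0$. Put $b=\|u\|_t^t\in(0,1]$. The Brezis--Lieb lemma \cite{BL} gives
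\[
 S_t\ge S_t\bigl(b^{2/t}+(1-b)^{2/t}\bigr).
\]
Hence $b=1$ and $u$ is a minimizer. It solves $L^su=S_tu^p$, and it is positive because the support of $\nu_s$ generates $\X$. A multiple of $u$ solves \eqref{main}.

It remains to exclude $\|u_j\|_\infty\to0$. If $t>q$, this is impossible by interpolation. Let $t=q$, and let $S$ be the best Sobolev constant for $(-\Delta)^s$ in $\R^n$. It is attained by $w$ \cite{Lieb}, so $S=M^{1-2/q}$. We show that $S_q<S$, while $\|u_j\|_\infty\to0$ would imply $S_q\ge S$.

For $v=Kf_\lambda$ we have $\E(v)=(f_\lambda,v)\le\|f_\lambda\|_{q'}\|v\|_q$. By \eqref{riemann} and \eqref{gain}, for large $\lambda$,
\[
 S_q\le\frac{\|f_\lambda\|_{q'}^2}{(f_\lambda,Kf_\lambda)}=\frac{\bigl(M+O(\lambda^{-3})\bigr)^{2/q'}}{M+\beta\lambda^{-2}+o(\lambda^{-2})}<S .
\]

Now assume that $\|u_j\|_\infty\to0$. Fix a small $\delta>0$ and an even cut-off function $0\le\eta\le1$, supported in $\{|\xi|<\delta\}\subset B$ and equal to $1$ near the origin. Let $U_j$ be the function on $\R^n$ with Fourier transform $\eta\hat u_j$. Then $U_j=\sum_yu_j(y)\check\eta(\cdot-y)$, so $U_j\to0$ uniformly.

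The Fourier series of $u_j-U_j$ on $\X$ is $(1-\eta)\hat u_j$. Thus $u_j-U_j$ is bounded in $\ell^2$ and tends to zero in $\ell^\infty$, hence in $\ell^q$. All derivatives of $U_j$ of positive order are bounded in $L^2(\R^n)$. By the Sobolev embedding on each cell, the oscillation of $U_j$ on $x+D$, as a function of $x\in\X$, is bounded in $\ell^2$. It too tends to zero in $\ell^\infty$, hence in $\ell^q$. It follows that $\|U_j\|_{L^q(\R^n)}\to1$. On the other hand, by \eqref{symbol},
\[
 S\|U_j\|_{L^q(\R^n)}^2\le\frac1{(2\pi)^n}\int|\xi|^{2s}|\eta\hat u_j|^2\le(1+C\delta^2)\E(u_j).
\]
Letting $j\to\infty$ and then $\delta\to0$, we get $S\le S_q$, a contradiction.
\end{proof}

\subsection{Nonexistence beyond the Serrin exponent}

\begin{proposition}\label{prop:liouville}
There is $p_1>p_*$ such that \eqref{main} has no solution for $1<p<p_1$.
\end{proposition}

\begin{proof}
Let $u$ be a solution with $1<p\le p^*$. The constants below do not depend on $u$, and they are uniform for $p\in[p_*,p^*]$.

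\emph{Step 1: integral form.} Write $L^s=|\nu_s|(I-\Pi)$, where $\Pi$ is the transition operator of an irreducible random walk. The equation gives $u^{p-1}\le|\nu_s|$, so $u$ is bounded. Iterating the equation,
\[
 u=|\nu_s|^{-1}\sum_{k<N}\Pi^ku^p+\Pi^Nu .
\]
The first term increases to $Ku^p$. The second decreases to a bounded $\Pi$-harmonic function, which is constant by the Choquet--Deny theorem \cite[\S24]{Sp}. The constant is zero, since otherwise $Ku^p=\infty$. Thus $u=Ku^p$.

Put $\sigma=2\gamma p-n$, which has the sign of $p-p_*$. For $R\ge1$ let
\[
 \mu(R)=\sum_{|y|\le R}u(y)^p,\qquad\Theta(R)=\mu(R)^{p-1}R^{-\sigma}.
\]
For $|x|\le R$, Lemma~\ref{lem:green} gives $u(x)\ge cR^{-2\gamma}\mu(R)$. Summing the $p$-th powers, we get $\mu(R)\ge cR^{-\sigma}\mu(R)^p$, that is,
\begin{equation}\label{upper}
 \Theta(R)\le C\quad\text{for all }R\ge1 .
\end{equation}
This is impossible if $\sigma<0$. From now on $\sigma\ge0$.

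\emph{Step 2: a scale at which $\Theta$ is bounded below.} Let $\bar u=\sup u$ and $\rho=\bar u^{-(p-1)/2s}$, so that $\rho\ge c$. After a translation, $u(0)\ge\bar u/2$. We claim that, for a small fixed $\delta\in(0,1)$,
\[
 u\ge c\bar u\quad\text{on }\{|x|\le\delta\rho\}.
\]
This is clear if the ball contains no lattice point other than $0$. Otherwise $\delta\rho$ is at least the minimal distance between lattice points, and
\[
 \sum_{|y|\le\delta\rho}G(y)u(y)^p\le C(\delta\rho)^{2s}\bar u^p=C\delta^{2s}\bar u\le\bar u/4 .
\]
Hence $\sum_{|y|>\delta\rho}G(y)u(y)^p\ge\bar u/4$. Since $G(x-y)\ge cG(y)$ for $|x|\le\delta\rho<|y|$, the claim follows.

With $R_0=\max\{1,\rho\}\le C\rho$, we obtain $\mu(R_0)\ge c\bar u^p\rho^n$. Therefore
\begin{equation}\label{lower}
 \Theta(R_0)\ge c\,\rho^{-2sp+n(p-1)-\sigma}=c .
\end{equation}

\emph{Step 3: logarithmic growth.} For $|x|\ge R_0$ we have $u(x)\ge c|x|^{-2\gamma}\mu(R_0)$. So, for every $T$ larger than a fixed constant,
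\[
 \mu(TR_0)\ge c\,\mu(R_0)^p\sum_{R_0\le|x|\le TR_0}|x|^{-n-\sigma}\ge c\,\mu(R_0)\,\Theta(R_0)\,T^{-\sigma}\log T .
\]
Together with \eqref{upper} and \eqref{lower}, this gives
\[
 C\ge\Theta(TR_0)\ge c\,T^{-\sigma p}(\log T)^{p-1}.
\]
If $\sigma=0$, this fails as $T\to\infty$. If $\sigma>0$ is small, it fails for $T=e^{1/\sigma}$, because $p-1\ge p_*-1>0$.
\end{proof}

Theorem~\ref{thm:threshold} now follows from Propositions~\ref{prop:super} and~\ref{prop:liouville} and from Theorem~\ref{thm:tower} with $m=1$, by taking $p_2=p^*-\ep_1$.

\subsection{Finite differences}

\begin{proof}[Proof of Theorem~\ref{thm:fd}]
Take for $L$ the discrete Laplacian, and let $s=1$ and $m=1$. Let $K_N$ be the Dirichlet Green operator of $L$ on $\Z^n\cap(-N,N)^n$, extended by zero. It preserves even functions. Its kernel is symmetric, lies between $0$ and $G(x-y)$, and increases to $G(x-y)$ as $N\to\infty$. So $K_N$ satisfies \eqref{HLS}. By dominated convergence, $K_N\to K$ in $\ell^r$, uniformly on compact subsets of $\ell^a$.

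Fix a small $\ep$, keep $V=KF$, and consider \eqref{projected} with $K_N$ in place of $K$. This is \eqref{linear} with
\[
 g=K_NR(\phi)+(K_N-K)(F+A\phi+c_1Y_1).
\]
The functions $F$ and $A\phi+c_1Y_1$, with $\Lambda\in\U$ and $\|\phi\|_r+|c_1|\le1$, form a relatively compact subset of $\ell^a$. Hence the last term of $g$, together with its derivative in $(\phi,c_1)$, tends to zero uniformly as $N\to\infty$. The contraction argument, now applied to the pair $(\phi,c_1)$, shows that Proposition~\ref{prop:nonlinear} holds with the same estimates for $N\ge N(\ep)$.

Define $\J_\ep$ as before, now with $u=K_N\varrho$. The proof that $c=0$ at its critical points is unchanged, since $K_N$ is symmetric. In Proposition~\ref{prop:expansion} only the identity $(h,V)=(F,\phi)$ is affected. We now have $\phi=K_Nh+(K_N-K)F$, so this identity holds up to $O(\|(K_N-K)F\|_r)$. That error is $O(\ep^2)$ if $N(\ep)$ is large.

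Thus $\J_\ep$ again has an interior maximum point. It yields a solution $u_N=K_N(u_N)_+^p$ with $\|u_N-W\|_q\le C\ep^\kappa$, which is positive inside the cube. Since $(u_N,f_1)\ge M/2$, we have
\[
 \max u_N\ge\frac{M}{2\|f_1\|_1}\ge c>0,
\]
with $c$ independent of $N$. The function $U(x)=N^{2/(p-1)}u_N(Nx)$ has the required properties.
\end{proof}

\section{The case of operators in $\R^n$}

In this section $s=1$ and $n\ge3$. After a linear change of variables and a multiplication by a constant, the operators of Theorem~\ref{thm:Rn} have even continuous symbols $\psi$ with the following two properties.
\begin{itemize}
\item[(a)] $\psi\ge c\min\{|\xi|^2,1\}$ in $\R^n$, and $\psi=|\xi|^2-Q(\xi)+O(|\xi|^6)$ near $0$, with $Q$ a positive quartic form.
\item[(b)] $1/\psi$ is the Fourier transform of $G=G_0+G_1\di x$, where $G_0$ is a finite positive measure and $0<G_1\le C(1+|x|)^{2-n}$.
\end{itemize}

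For $\psi=2(\sqrt{1+|\xi|^2}-1)$, property (a) is clear. Property (b) follows from
\[
 \frac1\psi=\frac1{|\xi|^2}+\frac12\int_0^\infty e^{-t}e^{-t\sqrt{1+|\xi|^2}}\di t,
\]
because $e^{-t\sqrt{1+|\xi|^2}}$ is the Fourier transform of a positive measure of mass $e^{-t}$.

For $\psi=1-\hat J$, property (a) follows from Taylor's formula and the Riemann--Lebesgue lemma. Here $G=\delta_0+\sum_{k\ge1}J^{*k}$, and (b) follows from the Gaussian bound $J^{*k}(x)\le Ck^{-n/2}e^{-c|x|^2/k}$ of \cite{HS}.

\begin{proof}[Proof of Theorem~\ref{thm:Rn}]
We repeat Sections 2--5 with $\X=B=\R^n$ and $Kh=G*h$. Sums become integrals, and $\ell^t$ is replaced by $L^t\cap L^\infty$ with the norm
\[
 \|u\|_t=\|u\|_{L^t}+\|u\|_{L^\infty}.
\]
These spaces are nested like the $\ell^t$, and they satisfy H\"older's inequality. Formula \eqref{riemann} is not needed. Four points have to be checked.

\emph{The Green operator.} Convolution with $G_0$ is bounded on each $L^t\cap L^\infty$. Convolution with $G_1$ maps $L^a$ into $L^r$ by the Hardy--Littlewood--Sobolev inequality, and into $L^\infty$ because $G_1\in L^{a'}$. This proves \eqref{HLS}. By (a), $|e^{i\xi\cdot y}-1|^2\le C(1+|y|)^2\psi$. So \eqref{translation} holds, with the $L^2$ norm on its left side.

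\emph{The comparison with $K_0$.} By (a), $1/\psi-|\xi|^{-2}$ is bounded in $\R^n$ and equals $Q(\xi)|\xi|^{-4}+O(|\xi|^2)$ near $0$. Formula \eqref{series} holds without its last term, and Lemma~\ref{lem:discrete} follows as before. The $L^\infty$ part of \eqref{discrete} is bounded by the $L^1$ norm of the Fourier transform, which is $O(\lambda^{-(n+2)/2})$.

\emph{The error.} In $L^\infty$, the functions $W^p$, $F$ and $Y_i$ are $O(\lambda_1^{-(n+2)/2})=O(\ep)$, while $W$, $W^{p-1}$ and $A$ tend to zero. So Lemma~\ref{lem:error} holds in the new norms.

\emph{The linear problem.} In the proof of \eqref{apriori} we take $\phi^i=\lambda_i^\gamma\phi(\lambda_i\,\cdot)$. The argument gives $h\to0$ in $L^{q'}$. Also $h\to0$ in $L^\infty$, since $A$ and $Y_i$ do, and this gives the contradiction.

For solvability, note that $\phi\mapsto G_0*(A\phi)$ has small norm on $L^q\cap L^\infty$. The operator $\phi\mapsto G_1*(A\phi)$ is compact on this space. Indeed, approximating $A$ in $L^{n/2}\cap L^\infty$ by compactly supported functions, and then $G_1$ in $L^q$ by functions in $C_c^\infty$, exhibits it as a norm limit of compact operators. The Fredholm alternative therefore still applies.

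The rest of Sections 4 and 5 is unchanged. As in Section~6.1, for each $k\le m$ and small $\ep$ we obtain a positive solution $u\in L^r\cap L^\infty$ of $u=G*u^p$, with $\int u^q\to kM$. It satisfies $Lu=u^p$ in the sense of distributions, and different values of $k$ give solutions which are not translates of each other.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.

\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{BN} H. Brezis and L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983), 437--477.

\bibitem{CHZ} H. Chen, B. Hua and F. Zhou, \emph{On positive solutions of Lane--Emden equations on the integer lattice graphs}, preprint, 2025.

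\bibitem{CLL} W. Chen, C. Li and Y. Li, \emph{A direct method of moving planes for the fractional Laplacian}, Adv. Math. 308 (2017), 404--437.

\bibitem{DPS} J. D\'avila, M. del Pino and Y. Sire, \emph{Nondegeneracy of the bubble in the critical case for nonlocal equations}, Proc. Amer. Math. Soc. 141 (2013), 3865--3870.

\bibitem{DLS} J. D\'avila, L. L\'opez R\'ios and Y. Sire, \emph{Bubbling solutions for nonlocal elliptic problems}, Rev. Mat. Iberoam. 33 (2017), 509--546.

\bibitem{De} T. Delmotte, \emph{Parabolic Harnack inequality and estimates of Markov chains on graphs}, Rev. Mat. Iberoamericana 15 (1999), 181--232.

\bibitem{dPDM} M. del Pino, J. Dolbeault and M. Musso, \emph{``Bubble-tower'' radial solutions in the slightly supercritical Brezis--Nirenberg problem}, J. Differential Equations 193 (2003), 280--306.

\bibitem{dPFM} M. del Pino, P. Felmer and M. Musso, \emph{Two-bubble solutions in the super-critical Bahri--Coron's problem}, Calc. Var. Partial Differential Equations 16 (2003), 113--145.

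\bibitem{dPG} M. del Pino and I. Guerra, \emph{Ground states of a prescribed mean curvature equation}, J. Differential Equations 241 (2007), 112--129.

\bibitem{GS} B. Gidas and J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. 34 (1981), 525--598.

\bibitem{GHS} Q. Gu, X. Huang and Y. Sun, \emph{Semi-linear elliptic inequalities on weighted graphs}, Calc. Var. Partial Differential Equations 62 (2023).

\bibitem{HS} W. Hebisch and L. Saloff-Coste, \emph{Gaussian estimates for Markov chains and random walks on groups}, Ann. Probab. 21 (1993), 673--709.

\bibitem{HL} B. Hua and R. Li, \emph{The existence of extremal functions for discrete Sobolev inequalities on lattice graphs}, J. Differential Equations 305 (2021), 224--241.

\bibitem{HLW} B. Hua, R. Li and L. Wang, \emph{A class of semilinear elliptic equations on groups of polynomial growth}, J. Differential Equations 363 (2023), 327--349.

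\bibitem{Lieb} E. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.

\bibitem{MRV} P. J. McKenna, W. Reichel and A. Verbitsky, \emph{Mesh-independent a priori bounds for nonlinear elliptic finite difference boundary value problems}, J. Math. Anal. Appl. 419 (2014), 496--524.

\bibitem{Sp} F. Spitzer, \emph{Principles of Random Walk}, 2nd ed., Springer, 1976.

\end{thebibliography}

\end{document}
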